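# Global bounds on the time of quantum state transfer in long qubit arrays

Claude

*Autonomous unpublished manuscript*

**Abstract.** The quantum brachistochrone method yields fast protocols to move an excitation along a qubit array, but it cannot exclude faster ones. Here, we bound the duration $\tau$ of every protocol in an array of $N$ qubits whose nearest-neighbor couplings obey $\sum_m J_m^2\le J_0^2$. We prove that $J_0\tau\ge\sqrt3\,\pi/2+1.1292\,(N-3)$. This bound lies within 0.13% of the tabulated brachistochrone times and reduces the gap in the asymptotic slope from 1.76% to below 0.1%. We also prove that the same slope limits transfer with any fixed nonzero fidelity.

---

*Introduction.* – Tunable couplings allow an excitation to be steered through a qubit array or a waveguide lattice, and the available coupling strength limits how quickly this can be done. Stepanenko, Chernova and Gorlach [1] studied this limit for a chain with a bounded sum of squared couplings. Solving the quantum brachistochrone equations [2] numerically for up to 100 qubits, they found a transfer time close to $1.13\,N/J_0$. A Lax-pair reduction later extended the computation to $10^4$ qubits and fixed the slope at $1.13031$ [3].

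These equations are only necessary conditions, so a faster protocol could exist on another branch of solutions. The minimum is known exactly for three sites [4,5]. For long arrays, the best global result we know of is that of Román-Cortés *et al.* [6], who also realized the protocol in a photonic lattice. For unit fidelity they proved

$$J_0\tau\ge\frac{\pi}{2\sqrt2}\,(N-1)\approx1.11072\,(N-1).\tag{1}$$

The numerical time exceeds this bound by 6.41% for ten sites and by 1.76% asymptotically. Other approaches include speed limits based on probability currents [7,8] and semidefinite certificates for individual control problems [9].

In this Letter, we reduce the asymptotic gap by a factor of about 18 and the ten-site gap by a factor of more than 50. We then extend the bound to imperfect transfer without any loss in the slope. Finally, we give a closed-form protocol whose slope is within 1% of the bound. All our constants follow from explicit formulas, and the brachistochrone times are quoted from Refs. [1,3] for comparison only.

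We consider the single-excitation sector of the Hamiltonian

$$\hat H=\sum_{m=1}^{N-1}J_m(t)\left(\hat a_m^\dagger\hat a_{m+1}+\hat a_{m+1}^\dagger\hat a_m\right),\qquad\sum_mJ_m^2(t)\le J_0^2,\tag{2}$$

with $N\ge3$ and arbitrary measurable $J_m(t)$. The excitation starts at the first qubit, and the fidelity is $F=|\psi_N(\tau)|^2$.

*Cumulative populations and governing inequality.* – The Schrödinger equation implies that the populations $n_m=|\psi_m|^2$ and the bond currents $j_m$ satisfy

$$\partial_tn_m=j_{m-1}-j_m,\qquad|j_m|\le2|J_m|\sqrt{n_mn_{m+1}},\tag{3}$$

where $j_0=j_N=0$. Our lower bounds use no other property of the dynamics.

Following Ref. [6], we introduce the populations on the two sides of each bond, $P_m=\sum_{k\le m}n_k$ and $Q_m=1-P_m$, so that $\partial_tP_m=-j_m$. Suppose that nonnegative weights $w_m(P)$ satisfy

$$\sum_{m=1}^{N-1}w_m(P_m)\,n_mn_{m+1}\le1\tag{4}$$

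for every probability distribution $n$. With $u_m=\sqrt{w_m}/2$, Eq. (3) and the Cauchy–Schwarz inequality give

$$\sum_mu_m(P_m)\,j_m\le\sum_m|J_m|\sqrt{w_m\,n_mn_{m+1}}\le J_0.\tag{5}$$

In a perfect transfer, each $P_m$ starts at 1 and ends at 0. Integrating Eq. (5) over time, we obtain

$$J_0\tau\ge\sum_{m=1}^{N-1}\int_0^1u_m(P)\,dP.\tag{6}$$

The $P_m$ need not be monotonic in time. Weights that diverge at $P=0,1$ are handled by using $\min(w_m,K)$ and letting $K\to\infty$.

This is a calibration argument in the sense of the calculus of variations. The bound (1) is its special case $w_m=1/[2P(1-P)]$. The difficulty is to find better weights for which the $N$-variable inequality (4) can still be proved.

*Choice of the weights.* – We take the hint from the optimal three-qubit protocol [4,5], in which $J_1=J_0\cos\chi$, $J_2=J_0\sin\chi$ and $\chi=J_0t/\sqrt3$. Its populations are $n_1=\cos^6\chi$ and $n_3=\sin^6\chi$. The share of the coupling resource spent on the first bond is therefore

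$$J_1^2/J_0^2=\tfrac12\left(1+n_1^{2/3}-n_3^{2/3}\right).$$

We use the same power $2/3$ to divide the right-hand side of Eq. (4) among the bonds of a long array.

Let $Q=1-P$, $p=P^{1/3}$, $q=Q^{1/3}$ and $\Delta=\sqrt{p^2-\tfrac23pq+q^2}$. We assign to the two end bonds the weights

$$w_1(P)=\frac1{3P(1-p)},\qquad w_{N-1}(P)=w_1(1-P),\tag{7}$$

and to all inner bonds, $2\le m\le N-2$, the weight

$$w(P)=\frac{G}{PQ},\qquad G=\frac{(p+q+\Delta)^3}{6\,(p+q+3\Delta)}.\tag{8}$$

As we prove in Supplementary Materials, Sec. I, these weights obey

$$\begin{aligned}
2w_1(P_1)\,n_1n_2&\le1+P_1^{2/3}-Q_2^{2/3},\\
2w(P_m)\,n_mn_{m+1}&\le P_m^{2/3}-P_{m-1}^{2/3}+Q_m^{2/3}-Q_{m+1}^{2/3},\\
2w_{N-1}(P_{N-1})\,n_{N-1}n_N&\le1+Q_{N-1}^{2/3}-P_{N-2}^{2/3}.
\end{aligned}\tag{9}$$

When summed over all bonds, the right-hand sides telescope to exactly 2. This proves Eq. (4) for every $N\ge3$.

It remains to evaluate Eq. (6). Each end bond contributes

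$$\frac{\sqrt3}2\int_0^1\sqrt{\frac{p}{1-p}}\,dp=\frac{\sqrt3\,\pi}4,$$

and each inner bond contributes (Sec. II)

$$c_*=\frac12\int_0^1\sqrt{w(P)}\,dP,\qquad1.1292<c_*<1.1299.\tag{10}$$

*Key results.* – Every protocol with unit fidelity therefore satisfies

$$\boxed{\;J_0\tau\ge T_N\equiv\frac{\sqrt3\,\pi}2+c_*\,(N-3),\qquad c_*>1.1292.\;}\tag{11}$$

For $N=3$, this is the exact minimum. Table I shows that for longer arrays the bound captures both the slope and the extra time spent at the two edges. No protocol can improve on any of the times tabulated in Ref. [1] by more than 0.13% at unit fidelity.

**Table I.** Lower bounds on $J_0\tau$ and the brachistochrone values of Refs. [1,3]. The third column uses $1.1292$ in place of $c_*$. Each gap is the relative excess of the brachistochrone value over the bound.

| $N$ | Eq. (1) | Eq. (11) | Brachistochrone | Earlier gap | New gap |
|---|---|---|---|---|---|
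| 3 | 2.221 | 2.7207 | 2.7207 | 22.5% | 0 |
| 4 | 3.332 | 3.8498 | 3.85444 | 15.7% | 0.12% |
| 5 | 4.443 | 4.9790 | 4.98542 | 12.2% | 0.13% |
| 10 | 9.996 | 10.6250 | 10.6371 | 6.41% | 0.11% |
| 20 | 21.104 | 21.9170 | 21.9402 | 3.96% | 0.11% |
| 80 | 87.747 | 89.6690 | 89.7586 | 2.29% | 0.10% |
| slope | 1.11072 | 1.1292 | 1.13031 | 1.76% | 0.098% |

Next, we ask whether a lower fidelity allows a higher speed. Applied directly, the argument behind Eq. (1) gives only the slope $\arcsin(\sqrt F)/\sqrt2$, which vanishes as $F\to0$. To avoid this loss, we represent the currents by a jump process [10] and condition it on arrival at the last qubit [11]. The conditioned populations perform a perfect transfer, and the relative entropy of the conditioning is at most $\ln(1/F)$. In Sec. III, we deduce that for all $0<F\le1$ and $0<\kappa\le1$

$$\boxed{\;J_0\tau\ge T_N-\frac{\ln(1/F)}{8\kappa}-(N-1)\,\kappa\ln\frac{2e}{\kappa}.\;}\tag{12}$$

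Taking $\kappa=(N\ln N)^{-1/2}$, we find for any fixed $F>0$

$$J_0\tau\ge c_*N-O\!\left(\sqrt{N\ln N}\right).\tag{13}$$

Taking $\kappa$ small and fixed instead shows that $F$ is exponentially small in $N$ whenever $J_0\tau\le c'N$ with $c'<c_*$. The array thus has a light cone of the Lieb–Robinson type [12] with a velocity below $0.8856\,J_0$. For comparison, the soliton of Ref. [3] travels at $0.8847\,J_0$.

Equation (12) is also useful at finite size. For $N=100$ and $F=0.99$, the choice $\kappa=1/800$ gives $J_0\tau>110.2$, whereas the earlier argument gives $102.9$ and the computed perfect transfer takes about $112.4$. For $N=10^4$ and $F=1/2$, the choice $\kappa=10^{-3}$ gives $J_0\tau>11118$, against $5553$ from the earlier argument and about $11300$ for perfect transfer.

To obtain an upper bound that does not rely on numerical solutions, we move a narrow Gaussian profile along the array and read off the couplings from Eq. (3). This closed-form protocol has unit fidelity and takes less than $1.14\,N/J_0$ (Sec. IV). Hence the minimal time $\tau_N$ obeys

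$$\frac{\sqrt3\,\pi}2+1.1292\,(N-3)\le J_0\tau_N<1.14\,N.\tag{14}$$

Since the lower bounds rest only on Eq. (3), they also hold with complex couplings, arbitrary time-dependent qubit frequencies and pure dephasing in the site basis. They further extend to any coupling graph with $\sum_e|J_e|^2\le J_0^2$, where $N-1$ is the graph distance between source and target. To see this, let $n_m$ be the total population at distance $m-1$ from the source, with all sites beyond distance $N-1$ included in $n_N$. The Cauchy–Schwarz inequality then gives Eq. (3), with $J_m^2$ equal to the sum of $|J_e|^2$ between consecutive layers.

In conclusion, the brachistochrone protocols of Refs. [1,3] are globally optimal to about one part in a thousand, and at this accuracy their asymptotic speed cannot be raised by giving up a fixed amount of fidelity. We have not proved exact optimality for $N\ge4$. Since $c_*<1.1299$, the present weights cannot certify the slope $1.13031$ itself. A natural next step is to replace the power $2/3$ in Eq. (9) by a function adapted to the bulk soliton.

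---

# Supplementary Materials

## I. Derivation of the bond inequalities

We may assume $0<P_m<1$ for the bond in question. Otherwise $n_mn_{m+1}=0$, while the right-hand side of Eq. (9) is nonnegative.

For the first bond, write $P_1=p^3$ and $Q_2=r^3$, so that $n_1=p^3$ and $n_2=1-p^3-r^3$. Then

$$1+p^2-r^2-2w_1n_1n_2=\frac{(1-p-r)^2\,(1-p+2r)}{3(1-p)}\ge0.\tag{S1}$$

The inequality for the last bond is the mirror image of this one.

For an inner bond, write $P_m=p^3$, $Q_m=q^3$, $\xi=n_m/P_m$ and $\eta=n_{m+1}/Q_m$. With $\phi(\xi)=1-(1-\xi)^{2/3}$, the second line of Eq. (9) becomes

$$2G\,\xi\eta\le p^2\phi(\xi)+q^2\phi(\eta),\qquad0\le\xi,\eta\le1.\tag{S2}$$

This is trivial if $\xi\eta=0$. Otherwise, consider

$$R(\xi,\eta)=\frac{p^2\phi(\xi)+q^2\phi(\eta)}{\xi\eta}.$$

The Taylor coefficients of $\phi$ are nonnegative, and its series converges on $[0,1]$. Thus $R$ is a sum of monomials with nonnegative coefficients, and so is a convex function of $(\ln\xi,\ln\eta)$, as in geometric programming. Any stationary point of $R$ is therefore a global minimum. The stationarity conditions are

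$$p^2\xi\phi'(\xi)=q^2\eta\,\phi'(\eta)=p^2\phi(\xi)+q^2\phi(\eta).\tag{S3}$$

To solve them, choose $z,z'\in(0,1)$ and $\mu>0$ such that

$$z+z'+2zz'=1,\qquad p=\mu(1-z'),\qquad q=\mu(1-z).\tag{S4}$$

Such a choice exists because $z'=(1-z)/(1+2z)$, so the ratio $(1-z')/(1-z)$ runs from $0$ to $\infty$ as $z$ runs from 0 to 1. We set $\xi=1-z^3$ and $\eta=1-z'^3$. The first relation in Eq. (S4) implies

$$(1-z)(1-z')=3zz',\qquad\xi=\frac{(1-z)^2(1-zz')}{z'},\qquad\eta=\frac{(1-z')^2(1-zz')}{z}.\tag{S5}$$

Using $\phi(\xi)=1-z^2$, $\phi'(\xi)=2/(3z)$ and their counterparts for $\eta$, we find that all three expressions in Eq. (S3) equal $6\mu^2zz'(1-zz')$. This point is therefore stationary. Since $\xi\eta=9zz'(1-zz')^2$, we have

$$\min R=\frac{4\mu^2}{3(2-v)},\qquad v\equiv2zz'\in(0,1).\tag{S6}$$

Finally, Eqs. (S4) and (S5) give

$$p+q=\mu(1+v),\qquad pq=\tfrac32\mu^2v,\qquad\Delta=\mu(1-v).\tag{S7}$$

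Substitution into Eq. (8) yields $2G=4\mu^2/[3(2-v)]=\min R$, which proves Eq. (S2).

For later use, we note that all the weights satisfy

$$PQ\,w_m(P)\le1.\tag{S8}$$

For inner bonds, this follows from Eq. (S2) at $\xi=\eta=1$. For the end bonds, it follows from $PQ\,w_1=(1+p+p^2)/3$.

## II. Evaluation of the slope

Let $P=\sin^2\theta$ and $X=4pq/(p+q)^2\in[0,1]$. Equations (S6) and (S7) give $X=6v/(1+v)^2$ and

$$\sqrt3\,c_*=\int_0^{\pi/2}(p+q)\,\gamma(X)\,d\theta,\qquad\gamma=\frac1{(1+v)\sqrt{1-v/2}}.\tag{S9}$$

With $x=X/6$, the solution of $v=x(1+v)^2$ is the Catalan series $v=x+2x^2+5x^3+14x^4+\dots$, which converges for $X\le3/2$. Differentiating $\gamma$, we obtain

$$-\frac{d\gamma}{dX}=\frac{1+v}{8\,(1-v/2)^{3/2}}=\frac18\left(1+\frac74x+\frac{151}{32}x^2+\frac{1839}{128}x^3+\frac{95115}{2048}x^4+\dots\right).\tag{S10}$$

The middle expression has positive Taylor coefficients in $v$, and hence in $X$. Thus $\gamma=1-\sum_{k\ge1}\gamma_kX^k$ with all $\gamma_k>0$. At $X=1$ we have $v=2-\sqrt3$ and $\gamma(1)=\sqrt{3+2\sqrt3}/3$. Therefore

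$$0\le\sum_{k\ge6}\gamma_kX^k\le\varepsilon X^6,\qquad\varepsilon=1-\gamma(1)-\sum_{k=1}^5\gamma_k<0.0008483.\tag{S11}$$

We now need the moments $M_k=\int_0^{\pi/2}(p+q)X^k\,d\theta$. The relation $p^3+q^3=1$ gives $(p+q)X=4pq(p^2-pq+q^2)$, so the first two moments are Euler beta functions:

$$M_0=B\!\left(\tfrac12,\tfrac56\right),\qquad M_1=\tfrac32M_0-2B\!\left(\tfrac76,\tfrac76\right).\tag{S12}$$

The same relation gives $(p+q)^3=4/(4-3X)$ and $\sin2\theta=X^{3/2}/(4-3X)$. On each half of the range of $\theta$, the measure $(p+q)\,d\theta$ is then proportional to

$$X^{1/2}(1-X)^{-1/2}(4-3X)^{-4/3}\,dX.$$

The derivative of $X^{k+3/2}(1-X)^{1/2}(4-3X)^{-1/3}$ integrates to zero over $[0,1]$, which yields the recurrence

$$(6k+10)\,M_{k+2}=(14k+23)\,M_{k+1}-(8k+12)\,M_k.\tag{S13}$$

**Table S1.** Coefficients and moments from Eqs. (S10), (S12) and (S13).

| $k$ | $\gamma_k$ | $M_k$ |
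|---|---|---|
| 0 | – | 2.240503 |
| 1 | 0.1250000 | 1.915038 |
| 2 | 0.0182292 | 1.715984 |
| 3 | 0.0054615 | 1.574416 |
| 4 | 0.0020786 | 1.465802 |
| 5 | 0.0008959 | 1.378507 |
| 6 | – | 1.306080 |

Table S1 gives $1.95695<M_0-\sum_{k=1}^5\gamma_kM_k<1.95697$. By Eq. (S11), the remaining terms subtract an amount between $0$ and $\varepsilon M_6<0.00111$. Hence $1.95584<\sqrt3\,c_*<1.95697$, which proves Eq. (10).

## III. Bound for the transfer with imperfect fidelity

We write $y^\pm=\max(\pm y,0)$. Fix $0<\delta<1$, set $\nu_m=n_m+\delta$, and define the bounded jump rates

$$r_{m\to m+1}=j_m^+/\nu_m,\qquad r_{m+1\to m}=j_m^-/\nu_{m+1}.\tag{S14}$$

By Eq. (3), $\nu$ solves the master equation with these rates. Let $h$ solve the corresponding backward equation,

$$\partial_th_m=-\sum_lr_{m\to l}\,(h_l-h_m),\qquad h_N(\tau)=1,\quad h_m(\tau)=\delta\ \ (m<N).\tag{S15}$$

Each $h_m(t)$ is an average of the final values, so $\delta\le h_m\le1$. The two equations together give

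$$\partial_t(h_m\nu_m)=\sum_l\left(h_m\nu_l\,r_{l\to m}-h_l\nu_m\,r_{m\to l}\right).$$

Hence $Z=\sum_mh_m\nu_m$ is conserved, and its value at $t=\tau$ shows that $Z\ge F$.

The conditioned populations $\tilde n_m=h_m\nu_m/Z$ form a strictly positive probability distribution. They obey a continuity equation with the currents

$$\tilde j_m=\left(h_{m+1}\,j_m^+-h_m\,j_m^-\right)/Z.\tag{S16}$$

Moreover, $\tilde n_m(0)\le\delta/F$ for $m>1$, and $\tilde n_m(\tau)\le2\delta/F$ for $m<N$. The cumulative populations therefore satisfy $\tilde P_m(0)\to1$ and $\tilde P_m(\tau)\to0$ as $\delta\to0$.

Conditioning changes the bound on the current. Define $\zeta_m=1-\sqrt{h_m/h_{m+1}}<1$. Whenever $\tilde j_m>0$, Eqs. (3) and (S16) give

$$(1-\zeta_m)\,\tilde j_m\le2|J_m|\sqrt{\tilde n_m\tilde n_{m+1}}.\tag{S17}$$

To control $\zeta_m$, we introduce $S=\sum_m\tilde n_m\ln h_m$. Its derivative is

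$$\partial_tS=\sum_{m,l}\frac{h_l\nu_mr_{m\to l}}Z\left[\ln\frac{h_l}{h_m}-1+\frac{h_m}{h_l}\right].\tag{S18}$$

Every bracket is nonnegative. For $l=m+1$, the prefactor is $\tilde j_m^+$ and the bracket is $-2\ln(1-\zeta_m)-2\zeta_m+\zeta_m^2$, which is at least $2\zeta_m^2$ when $\zeta_m\ge0$. Thus

$$\partial_tS\ge2\sum_m\tilde j_m^+\,(\zeta_m^+)^2.\tag{S19}$$

Since $h_m\le1$, we have $S(\tau)\le0$. Jensen's inequality gives $-S(0)\le\ln\sum_m\tilde n_m(0)/h_m(0)$, and this sum equals $(1+N\delta)/Z$. Therefore

$$S(\tau)-S(0)\le\ln\frac{1+N\delta}{F}.\tag{S20}$$

We now evaluate $u_m$ and $w_m$ at $\tilde P_m$. Multiplying Eq. (S17) by $u_m$ and using $u\zeta\le\kappa u^2+(\zeta^+)^2/(4\kappa)$, we obtain

$$(u_m-\kappa u_m^2)^+\,\tilde j_m\le|J_m|\sqrt{w_m\tilde n_m\tilde n_{m+1}}+\frac{\tilde j_m^+\,(\zeta_m^+)^2}{4\kappa}.\tag{S21}$$

The right-hand side is nonnegative. This justifies taking the positive part on the left, and it also makes Eq. (S21) valid for $\tilde j_m\le0$.

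We sum Eq. (S21) over $m$ and apply the Cauchy–Schwarz inequality, Eq. (4) for $\tilde n$, and Eq. (S19). The resulting right-hand side is at most $J_0+\partial_tS/(8\kappa)$. Integrating over time with $\partial_t\tilde P_m=-\tilde j_m$, using Eq. (S20) and letting $\delta\to0$, we find

$$J_0\tau+\frac{\ln(1/F)}{8\kappa}\ge\sum_m\int_0^1(u_m-\kappa u_m^2)^+\,dP=T_N-\sum_m\int_0^1\min(u_m,\kappa u_m^2)\,dP.\tag{S22}$$

With $P=\sin^2(\varphi/2)$, Eq. (S8) reads $u_m\le1/\sin\varphi$. Each integral in the last sum is therefore at most

$$\int_0^{\pi/2}\min\left(1,\frac\kappa{\sin\varphi}\right)d\varphi\le\kappa+\kappa\ln\cot\frac\kappa2\le\kappa\ln\frac{2e}\kappa.\tag{S23}$$

This proves Eq. (12).

## IV. Closed-form protocol

A protocol parametrized by $s$ can be run in the time $J_0^{-1}\int(\sum_mJ_m^2)^{1/2}ds$ by rescaling the time variable. It therefore suffices to bound this integral.

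Let $\Theta(s)=\sqrt{2/\pi}\int_{-\infty}^se^{-2x^2}dx$. For $0\le s\le N$ and $1\le m\le N-1$, we prescribe

$$Q_m=\Theta(s-m),\qquad J_m=\frac{\Theta'(s-m)}{2\sqrt{n_mn_{m+1}}},\tag{S24}$$

where $n_m=Q_{m-1}-Q_m$, $Q_0=1$ and $Q_N=0$. Direct substitution shows that $\psi_m=(-i)^{m-1}\sqrt{n_m}$ solves the Schrödinger equation in the variable $s$.

With $\sigma=s-m$, we have $n_m\ge\Theta(\sigma+1)-\Theta(\sigma)$ and $n_{m+1}\ge\Theta(\sigma)-\Theta(\sigma-1)$. Hence $J_m^2\le1/[4W(4\sigma)]$, where

$$W(k)=\int_0^1\!\!\int_0^1e^{-2x^2-2x'^2}\cosh[k(x-x')]\,dx\,dx'=\sum_{l\ge0}\frac{D_l\,k^{2l}}{(2l)!}.\tag{S25}$$

The coefficients are $D_l=\sum_{i=0}^{2l}(-1)^i\binom{2l}{i}I_iI_{2l-i}$, with $I_i=\int_0^1x^ie^{-2x^2}dx$. These integrals follow from

$$I_0=\sqrt{\pi/8}\;\mathrm{erf}\sqrt2,\qquad4I_1=1-e^{-2},\qquad4I_{i+2}=(i+1)I_i-e^{-2}.$$

We compare $D_l$ with $E_l=(A+9^lB)\,d^{2l}$, where $A=0.3055$, $B=0.052$ and $d=0.24$:

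| $l$ | 0 | 1 | 2 | 3 | 4 |
|---|---|---|---|---|---|
| $D_l$ | 0.357776 | 0.044957 | 0.015255 | 0.007365 | 0.004270 |
| $E_l$ | 0.357500 | 0.044554 | 0.014988 | 0.007303 | 0.003759 |

The $D_l$ are moments of a positive measure on $[0,1]$, so their successive ratios are nondecreasing. For $l\ge3$, this gives

$$D_{l+1}/D_l\ge D_4/D_3>0.57>9d^2>E_{l+1}/E_l.$$

Thus $D_l\ge E_l$ for all $l$, and $W(k)\ge A\cosh(dk)+B\cosh(3dk)$. Using $\sinh(dk)$ as the integration variable, we obtain

$$\int_0^NJ_m^2\,ds\le\frac{\pi}{16\,d\,\sqrt{A+B}\,\left(\sqrt{A+B}+2\sqrt B\right)}<1.14^2.\tag{S26}$$

By the Cauchy–Schwarz inequality, this stage contributes at most $1.14\sqrt{N(N-1)}<1.14\,(N-\tfrac12)$ to $J_0\tau$.

It remains to prepare the state at $s=0$ from $|1\rangle$. We switch on the bonds one after another, rotating by the angles $\arcsin\sqrt{Q_m/Q_{m-1}}$. The first angle is $\arcsin\sqrt{\Theta(-1)}<0.152$. For $m\ge2$, the bound $\Theta(-m)\le e^{2-4m}\,\Theta(1-m)$ shows that the $m$th angle is at most $(\pi/2)\,e^{1-2m}$. The angles therefore sum to less than $0.25$.

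The mirrored and time-reversed sequence takes the state at $s=N$ to $|N\rangle$ at the same cost. In total,

$$J_0\tau<1.14\left(N-\tfrac12\right)+0.5<1.14\,N,$$

which is the upper bound in Eq. (14).
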